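\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\ii{\mathrm{i}}
\newcommand\e{\mathrm{e}}

\title{\bf Rindler Observer Sublimation with Backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosabal has proposed that an accelerated object loses its constituents. His evidence is a one-particle amplitude on a prescribed trajectory. We solve a model of the whole process, backreaction included. An object in four dimensions is pushed by a constant force and holds $N$ massive constituents, which can leave in a fixed order. Its recoil and loss of mass are treated quantum mechanically, to all orders in the coupling. We prove that it sublimates completely, with probability one, for every $N$, force, coupling strength and initial state, including states that are exactly stable without the force. For a general binding vertex one mass must avoid a set of measure zero, and for an explicit family of vertices there is no exception. We obtain the $N$-particle amplitude of the resulting gas, whose Rindler frequencies come from an exact Markov chain. When absorption is added through non-crossing processes, below an explicit bound on the coupling, the chain satisfies detailed balance and is ergodic. Finally, we evaluate Rosabal's screen amplitudes analytically. This gives a formula for his non-thermal oscillations and corrects his two thermal cases.
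\end{abstract}

\noindent\textbf{Keywords:} Accelerated detectors, Unruh effect, backreaction, light-front quantization.

\tableofcontents

\section{Introduction}

A radiating black hole loses mass \cite{Hawking,HH}, and the loss changes the radiation that comes later. Following this feedback to its end is much harder than computing the first emitted quantum. The Unruh effect \cite{Unruh} poses the same problem in flat space. An accelerated object that emits a particle recoils and becomes lighter, so its trajectory and its temperature both change.

Rosabal \cite{Rosabal} proposed that such an object gives off the particles it is made of, and he called the process \emph{Rindler observer sublimation}. He found a nonzero amplitude for emitting one quantum of a neutral massive scalar field, with $P_{abs}/P_{emi}=\e^{-2\pi\nu}$ at Rindler frequency $\nu$. He also studied numerically a non-thermal signal on a screen that the object crosses. His trajectory is prescribed, and the calculation gives neither a rate nor a final state. He left as an open problem a model with backreaction that can be followed at all times.

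Earlier work treats parts of this problem. The recoil of a detector in an electric field was studied in \cite{NR,Parentani,Reznik,GSMP}. The closest of these papers is that of Gabriel, Spindel, Massar and Parentani \cite{GSMP}. For a two-level ion in two dimensions, they obtained amplitudes that are exact in the recoil and of first order in the coupling. Casadio and Venturi \cite{CV} described evaporation by multiplying lowest-order probabilities along a mean trajectory. Results to all orders in the coupling are known on prescribed trajectories \cite{RSG,LinHu,DBM}. More recent work includes a semiclassical ionization rate for an accelerated atom \cite{Volovik} and a first-order decay rate for an accelerated fermionic cavity \cite{Toussaint}. The non-relativistic counterpart of sublimation is field ionization, which has a rigorous many-body theory \cite{HMS}.

In this paper we keep relativistic recoil, any number of emissions and all orders in the coupling at once. To our knowledge this combination has not been solved before. It lets us pass from the statement that sublimation is possible to the statement that, in our model, it is certain and complete. It also gives the final state.

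The idea is as follows. Under a constant force the total light-front momentum grows linearly with light-front time, whatever is emitted. Its logarithm is a Rindler time that does not fluctuate, and in this time the recoiling system is stationary. After each emission, the remainder is a system of the same kind with its own clock. The problem then becomes a nested sequence of Friedrichs models \cite{Friedrichs}. The other tools are known: light-front dynamics \cite{BPP}, its use in electric fields \cite{TTW}, and the translation representation of \cite{LP}. The interaction is that of the Lee model \cite{Lee} and its cascade extension \cite{CSB}.

Section \ref{sec:2} defines the model and reduces it to a stationary problem. Section \ref{sec:31} solves it. Section \ref{sec:32} adds absorption, and section \ref{sec:33} returns to the screens of \cite{Rosabal}. Two appendices follow the conclusions.

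\section*{Notation and conventions}

We set $\hbar=c=1$. The force $F>0$ points along $x^1$, and bars denote transverse vectors. Light-front time is $t=x^0+x^1$. A momentum $p$ stands for $(p^+,\bar p)$, where $p^+=p^0+p^1$. The constituents have mass $m>0$, and the object has bare mass $M_n$ when it holds $n$ of them. We write
\[
\kappa^2=m^2+|\bar k|^2,\qquad \beta=\frac{\kappa^2}{2F},\qquad
\omega_n(\bar P)=\frac{M_n^2+|\bar P|^2}{2F}.
\]
Integrals over $y$ run from $1$ to $\infty$. The step function is $\Theta$, and $(f*g)(\eta)=\int_0^\eta d\eta' f(\eta-\eta')g(\eta')$.

\section{Quantization}\label{sec:2}

The object has levels $n=0,\dots,N$, all with the same charge, and it moves in a constant electric field. The constituents are neutral scalars with distinct labels $1,\dots,N$. Only the outermost one can leave, so the elementary processes are
\[
\text{level } n\ \longleftrightarrow\ \text{level } (n-1)\ +\ \text{constituent } n .
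\]
Emission and recapture may alternate any number of times. We leave out photon emission and the Schwinger creation of further objects.

In level $n$ the wave function $\psi_n$ depends on the momentum $p$ of the object and on the momenta $k_{n+1},\dots,k_N$ of the free constituents. The measure is $dp^+d^2p\prod_j dk_j^+d^2k_j/k_j^+$. Omitting spectator arguments, the light-front Schr\"odinger equation is
\begin{multline}\label{schr}
\ii(\partial_t+F\partial_{p^+})\psi_n=
\Big[\frac{M_n^2+|\bar p|^2}{2p^+}+\sum_{j>n}\frac{\kappa_j^2}{2k_j^+}\Big]\psi_n
+\frac{v_{n+1}\,\psi_{n+1}(p+k_{n+1})}{2(p^++k_{n+1}^+)}\\
+\frac1{2p^+}\int_0^{p^+}\frac{dk_n^+}{k_n^+}\int d^2k_n\,v_n^*\,\psi_{n-1}(p-k_n,k_n),
\end{multline}
with $v_0=v_{N+1}=0$ and no inflow at $p^+=0$. For an isolated object, this is the Klein--Gordon equation in the electric field for $\psi/\sqrt{p^+}$.

Let $P$ be the total momentum. We call the object together with constituents $1,\dots,n$ the \emph{$n$-th cluster}. Its momentum is $P_n=P-\sum_{j>n}k_j$. The vertex $v_n(y_n,\bar k_n;\bar P_n)$, where $y_n=P_n^+/k_n^+>1$, describes the binding. Our only assumption on it is that, for some $\alpha,C>0$ and all $\bar P$,
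\be\label{hyp}
0<\int d^2k\int\frac{dy}{y}\,y^{\alpha}\,|v_n(y,\bar k;\bar P)|^2\le C .
\ee
An example is
\be\label{family}
v_n=g_n\,(1-1/y)^{\delta-\frac12}\,\e^{-\ell^2\kappa^2y},\qquad \delta,\ell>0,\quad g_n\neq0 .
\ee
At $\delta=\ell=0$ this would be the vertex of a local cubic interaction, so $\delta$ and $\ell$ parametrize a form factor.

The model contains objects that are stable when $F=0$. To see this, put $\tilde M_0=M_0$ and $\tilde M_n^2=M_n^2-\sqrt C$. Suppose that $\tilde M_n^2>0$ and $M_n<\tilde M_{n-1}+m$ for $n\ge1$. Without $v_n$, the squared mass operator $\mathcal M_n^2$ of the $n$-th cluster equals $M_n^2$ in level $n$. On the other states it equals
\[
\kappa^2y+\frac{y}{y-1}\big(\mathcal M_{n-1}^2+|\bar P-\bar k|^2\big)-|\bar P|^2\ \ge\ (\tilde M_{n-1}+m)^2,
\]
where we assumed $\mathcal M_{n-1}^2\ge\tilde M_{n-1}^2$. The vertex adds an operator of rank two and norm at most $\sqrt C$. Hence $\mathcal M_n^2\ge\tilde M_n^2$, which continues the induction, and the essential spectrum is unchanged. The expectation value $M_n^2$ in level $n$ lies below the essential spectrum, so there is a bound state. We do not need these inequalities between the masses in what follows.

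Now let $F>0$. The right-hand side of \eqref{schr} conserves $P$. Along the characteristics, $\bar P$ is constant and $P^+=P_{in}^++Ft$. We fix $(P_{in}^+,\bar P)$, since wave packets are superpositions of such solutions, and use the time
\be\label{clock}
\eta=\ln(P^+/P_{in}^+),\qquad dt=P^+d\eta/F .
\ee

The map $(\ln k_j^+)\mapsto(\ln y_j)$ is triangular, with Jacobian $\pm1$. The Hilbert space of the $n$-th cluster is therefore
\be
\mathcal H_0=\mathbb C,\qquad
\mathcal H_n=\mathbb C\,e_n\oplus L^2\Big(\frac{dy}{y}d^2k\,;\ \mathcal H_{n-1}\Big).
\ee
The vector $e_n$ is level $n$. In the second summand, constituent $n$ is free.

Let $\mathcal U_n(\eta;\bar P)$, $\eta\ge0$, be the evolution of this cluster in its own time \eqref{clock}, so that $\mathcal U_0=\e^{-\ii\omega_0\eta}$. If $v_n$ alone is switched off, then $k_n$ is conserved and $y$ grows as $\e^\eta$. The inner cluster has $P_{n-1}^+=(y-1)k_n^+$, so its clock reads $\ln(y-1)$ up to a constant. A function $\chi$ in the second summand then evolves into
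\be\label{free}
\Theta(y\e^{-\eta}-1)\,\e^{-\ii\beta y(1-\e^{-\eta})}\;
\mathcal U_{n-1}\Big(\ln\frac{y-1}{y\e^{-\eta}-1};\bar P-\bar k\Big)\,\chi(y\e^{-\eta},\bar k).
\ee
By \eqref{clock}, the vertex adds a bounded operator that does not depend on $\eta$. It couples $e_n$ to $h_ne_{n-1}$, where $h_n=v_n/2F$. Its Dyson series converges in norm and defines $\mathcal U_n$.

We now show by induction that there are a self-adjoint operator $H_n$ on a larger space $\hat{\mathcal H}_n$ and an isometry $I_n$ such that
\be\label{inter}
I_n\,\mathcal U_n(\eta)=\e^{-\ii H_n\eta}I_n,\qquad I_ne_n=e_n .
\ee
Start from $\hat{\mathcal H}_0=\mathbb C$, $H_0=\omega_0$ and $I_0=1$. Let $s=\ln y$ range over the whole real line, and set
\be
\hat{\mathcal H}_n=\mathbb C\,e_n\oplus L^2(ds\,d^2k;\hat{\mathcal H}_{n-1}),\qquad
I_n\chi=\Theta(s)\,\e^{\ii\beta y}(y-1)^{\ii H_{n-1}}I_{n-1}\chi .
\ee
Here $H_{n-1}$ is taken at $\bar P-\bar k$. Substitution shows that $I_n$ turns \eqref{free} into the translation $\e^{-\ii L\eta}$, where $L=-\ii\partial_s$. Thus \eqref{inter} holds term by term in the Dyson series, with
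\be\label{H}
H_n=\begin{pmatrix}\omega_n&\langle u_n|\\ |u_n\rangle&L\end{pmatrix},\qquad
u_n=\Theta(s)\,h_n\,\e^{\ii\beta y}(y-1)^{\ii H_{n-1}}e_{n-1}.
\ee
This is the Rindler Hamiltonian of the recoiling object. No approximation to \eqref{schr} has been made.

\section{Rindler Observer Sublimation with Backreaction}

Does the object lose all of its constituents, and in what state are they found? We answer both questions from \eqref{H}.

\subsection{Amplitudes and Complete Sublimation}\label{sec:31}

Define the survival amplitude $a_n$ and its spectral measure $\mu_n$ by
\[
a_n(\eta;\bar P)=\langle e_n,\e^{-\ii H_n\eta}e_n\rangle=\int\mu_n(d\lambda;\bar P)\,\e^{-\ii\lambda\eta}.
\]
For an initial state $(c_0,\varphi_0)$, the two components of the Schr\"odinger equation give
\begin{align}
\varphi(\eta)&=\e^{-\ii L\eta}\Big[\varphi_0-\ii\int_0^\eta d\eta'\,c(\eta')\,\e^{\ii L\eta'}u_n\Big],\label{phi}\\
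\dot c&=-\ii\omega_nc-\mathcal K_n*c-\ii\langle u_n,\e^{-\ii L\eta}\varphi_0\rangle .\label{volt}
\end{align}
The amplitude $a_n$ is the solution with $c_0=1$ and $\varphi_0=0$. The memory kernel $\mathcal K_n=\langle u_n,\e^{-\ii L\eta}u_n\rangle$ is, for $\eta\geq0$,
\be\label{kernel}
\mathcal K_n(\eta)=\int d^2k\int\frac{dy}{y}\,h_n^*(y\e^\eta)h_n(y)\,\e^{-\ii\beta y(\e^\eta-1)}\,
a_{n-1}\Big(\ln\frac{y\e^\eta-1}{y-1};\bar P-\bar k\Big).
\ee
A Laplace transform solves \eqref{volt}:
\be\label{G}
G_n(\zeta)\equiv-\ii\int_0^\infty d\eta\,\e^{\ii\zeta\eta}a_n=\frac1{\zeta-\omega_n-\Sigma_n(\zeta)},\qquad
\Sigma_n(\zeta)=-\ii\int_0^\infty d\eta\,\e^{\ii\zeta\eta}\mathcal K_n .
\ee

The Fourier transform $\int ds\,\e^{-\ii\lambda s}u_n$ equals $T_n(\lambda,H_{n-1},\bar k)e_{n-1}$, where
\be\label{T}
T_n(\lambda,\lambda',\bar k)=\int\frac{dy}{y}\,h_n\,\e^{\ii\beta y}\,y^{-\ii\lambda}(y-1)^{\ii\lambda'} .
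\ee
By Plancherel's theorem, $\mathcal K_n=\int d\lambda\,J_n\e^{-\ii\lambda\eta}$ and $\Sigma_n(\zeta)=\int d\lambda\,J_n/(\zeta-\lambda)$ for $\mathrm{Im}\,\zeta>0$, with
\be\label{J}
J_n(\lambda;\bar P)=\frac1{2\pi}\int d^2k\int\mu_{n-1}(d\lambda';\bar P-\bar k)\,|T_n(\lambda,\lambda',\bar k)|^2 .
\ee
Starting from $a_0=\e^{-\ii\omega_0\eta}$, these equations give every $a_n$ by quadratures. Equation \eqref{phi} then gives the state at any time.

We turn to late times. The Cauchy--Schwarz inequality and \eqref{hyp} give
\be\label{bounds}
|T_n|^2\le\frac1\alpha\int\frac{dy}{y}\,y^\alpha|h_n|^2,\qquad
|\mathcal K_n(\eta)|\le\frac{C}{4F^2}\,\e^{-\alpha|\eta|/2}.
\ee
Thus $J_n$ is bounded and real analytic. Its zeros are isolated, because $\int d\lambda\,J_n=\mathcal K_n(0)>0$. The function $\Sigma_n$ is analytic for $\mathrm{Im}\,\zeta>-\alpha/2$ and bounded for $\mathrm{Im}\,\zeta\ge-\alpha/4$. In the latter region $G_n$ therefore has finitely many poles. None lies above the real axis, since $H_n$ is self-adjoint. On the axis $\mathrm{Im}\,\Sigma_n=-\pi J_n$, so
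\be\label{mu}
\mu_n(d\lambda)=J_n|G_n|^2d\lambda+\text{point masses at the real poles of }G_n .
\ee
A real pole would be a state that never sublimates. It requires
\be\label{pole}
J_n(\lambda)=0\qquad\text{and}\qquad\omega_n=\lambda-\Sigma_n(\lambda).
\ee

For $n\ge2$, recoil makes this impossible. Fix $\lambda$, and fix $\bar k$ in the set of positive measure on which $h_n$ is a nonzero integrable function of $\ln y$. As a function of $\lambda'$, \eqref{T} is the Fourier transform of a nonzero finite measure in the variable $\ln(y-1)$. It is therefore nonzero on an interval. By \eqref{mu}, the measure $\mu_{n-1}$ gives positive weight to every interval. Hence $J_n(\lambda)>0$ for all $\lambda$.

For $n=1$, the zeros of $J_1$ are countable and $\Sigma_1$ does not involve $M_1$. At each $\bar P$, \eqref{pole} can thus hold for only countably many values of $M_1$. By Fubini's theorem, for almost every $M_1$ there is no real pole at almost every $\bar P$. We call these values of $M_1$ \emph{generic}. If $N=1$ and $\bar P$ is sharp, we also exclude the countable set at that $\bar P$. Appendix \ref{app:B} shows that for the vertices \eqref{family} the function $J_1$ never vanishes, so every $M_1$ is generic.

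If there is no real pole, $G_n-(\zeta+\ii)^{-1}$ is analytic and $O(|\zeta|^{-2})$ in a half-plane $\mathrm{Im}\,\zeta\ge-\gamma$, for some $\gamma>0$ depending on $n$ and $\bar P$. Shifting the contour of the inverse Laplace transform gives
\be\label{decay}
|a_n(\eta)|\le\text{const}\times\e^{-\gamma\eta}.
\ee
For the initial state $e_n$, the bracket in \eqref{phi} then converges to $G_n(L)u_n$. Its Fourier transform is $G_n(\lambda)T_n(\lambda,H_{n-1},\bar k)e_{n-1}$. The same step can now be applied to the inner cluster, whose clock also runs to infinity. Appendix \ref{app:A} carries out this induction in norm, for an arbitrary initial state. We obtain our main result.

\medskip
\noindent\emph{Let $F>0$, let the vertices satisfy \eqref{hyp}, and let $M_1$ be generic. For every $N$ and every initial state, the probability that the object holds any constituent tends to zero as $t\to\infty$. For the initial state $e_N$, the momentum distribution of the gas converges in $L^1$ to $|A|^2\prod_jdk_j^+d^2k_j/k_j^+$, where}
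\be\label{A}
A=\int\prod_{j=1}^N\bigg[\frac{d\lambda_j}{2\pi}\,
\Big(\frac{k_{j+1}^+}{k_j^+}\Big)^{\ii\lambda_j}
G_j(\lambda_j;\bar P_j)\,T_j(\lambda_j,\lambda_{j-1},\bar k_j)\bigg].
\ee
\emph{Here $k_{N+1}^+=P_{in}^+$, $\lambda_0=\omega_0(\bar P_0)$, and the integral is a Fourier transform in $L^2$.}
\medskip

In particular, an arbitrarily weak force eventually empties the stable objects of section \ref{sec:2}. The distribution $|A|^2$ is the one seen by a Minkowski observer who measures the final momenta.

Put $\nu_j=\lambda_j-\lambda_{j-1}$. Once the phase $(y_1-1)^{-\ii\lambda_0}$ of \eqref{E} is included, each constituent appears in \eqref{A} with the factor $(k_j^+)^{-\ii\nu_j}$. This is the momentum wave function of a mode of Rindler frequency $\nu_j$. By \eqref{mu}, the squared modulus of the integrand of \eqref{A} factorizes as
\be\label{markov}
\prod_{j=1}^N\frac{d\lambda_j\,d^2k_j}{2\pi}|G_jT_j|^2=\mu_N(d\lambda_N)\prod_{j=1}^Nq_j,\qquad
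q_j=\frac{|T_j|^2\,\mu_{j-1}(d\lambda_{j-1};\bar P_{j-1})\,d^2k_j}{2\pi J_j(\lambda_j;\bar P_j)} .
\ee
Each $q_j$ integrates to one, by \eqref{J}. \emph{At any coupling, the sequence $(\lambda_j,\bar P_j)$, $j=N,\dots,0$, is a Markov chain whose steps are the Rindler frequencies and transverse momenta of the gas.} This is exact, although the evolution \eqref{volt} has memory.

How long does sublimation take? The answer is simplest at weak coupling. Take \eqref{family}, replace $g_j$ by $\epsilon g_j$, and keep the symbol $T_j$ for the amplitude at $\epsilon=1$. Define
\be
T_j^{0}=T_j\big(\omega_j(\bar P_j),\omega_{j-1}(\bar P_j-\bar k_j),\bar k_j\big),\qquad
\Gamma_j(\bar P_j)=\int d^2k_j\,|T_j^0|^2 .
\ee
Appendix \ref{app:B} shows that $\Gamma_j>0$. As $\epsilon\to0$ we have $a_{j-1}\to\e^{-\ii\omega_{j-1}\eta}$. Dominated convergence in \eqref{kernel} and \eqref{G} then gives
\[
\epsilon^2G_j(\omega_j+\epsilon^2x_j)\to(x_j-\Delta_j+\ii\Gamma_j/2)^{-1},
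\]
with $\Delta_j$ real. The amplitude in the variables $(x_j,\bar k_j)$ thus tends pointwise to $\prod_jT_j^0/(x_j-\Delta_j+\ii\Gamma_j/2)$. Both have norm one, so the convergence also holds in $L^2$. After a Fourier transform, the gaps $r_j=\epsilon^2\ln(k_j^+/k_{j+1}^+)$ have the limiting distribution
\be\label{gaps}
\prod_{j=1}^N|T_j^0|^2\,\e^{-\Gamma_jr_j}\,\Theta(r_j)\,dr_j\,d^2k_j .
\ee
Given the transverse momenta, the gaps are independent and exponential. The gas is spread over a Rindler time of order $\epsilon^{-2}\sum_j\Gamma_j^{-1}$. Each rate is evaluated at the mass and transverse momentum left by the earlier emissions.

\subsection{Thermal Radiance}\label{sec:32}

The object may also gain a constituent from the Unruh bath. A Minkowski observer sees a transition $n\to n+1$ together with the emission of a quantum \cite{UW}. We now allow both transitions $n\to n'=n\pm1$ within $0,\dots,N$. We use the vertices \eqref{family}, with symmetric couplings $g_{nn'}=g_{n'n}$.

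We impose one rule: only the latest free quantum can be recaptured, and recapture undoes its transition. This was automatic in section \ref{sec:2}. Here it is an additional assumption, which keeps the non-crossing processes to all orders, as in the planar model of \cite{IP}.

First stop the process after $D$ quanta. Sections \ref{sec:2} and \ref{sec:31} apply, with the induction running over $D$ and with a sum over $n'$ accompanying each integral over $\bar k$. Thus $a_n^{(0)}=\e^{-\ii\omega_n\eta}$, and $a_n^{(D+1)}$ solves \eqref{volt} with the kernel \eqref{kernel} built from $a^{(D)}_{n\pm1}$.

We can remove the cutoff if
\be\label{B}
B\equiv\max_n\sum_{n'=n\pm1}\int d^2k\,
\Big(\int\frac{dy}{y}|h_{nn'}|\Big)\Big(\int\frac{dy}{y}\frac{|h_{nn'}|}{\sqrt{1-1/y}}\Big)<\frac{\e}{2}.
\ee
To see this, use the norm $\|a\|=\sup_{n,\bar P,\eta\geq0}\e^{-\eta/2}|a_n|$, and consider two inputs that differ by $\Delta a$. Since $(y\e^\eta-1)/(y-1)\le\e^\eta/(1-1/y)$, their kernels satisfy
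\[
\int_0^\infty d\eta\,\e^{-\eta/2}|\Delta\mathcal K_n|\le B\,\|\Delta a\| .
\]
By \eqref{G}, the two outputs obey $a_n-\tilde a_n=-a_n*\tilde a_n*\Delta\mathcal K_n$. We have $|a_n*\tilde a_n|\le\eta$ and $\eta\e^{-\eta/2}\le2/\e$. The iteration is therefore a contraction, with constant $2B/\e$.

By L\'evy's continuity theorem, the limit $a_n$ is the Fourier transform of a probability measure $\mu_n$. It satisfies \eqref{kernel}--\eqref{mu}, summed over $n'$. The argument given above for $n\ge2$ now applies to every level, so $J_n>0$ everywhere. By \eqref{bounds} and dominated convergence, $\Sigma_n^{(D)}\to\Sigma_n$ on the real axis. The density \eqref{markov} of any fixed number of initial steps then converges pointwise, and in $L^1$ by Scheff\'e's lemma. The limit is a Markov chain on the states $X=(n,\lambda,\bar P)$, with transition probability
\be\label{q}
q(X,dX')=\frac{|T_{nn'}(\lambda,\lambda',\bar P-\bar P')|^2}{2\pi J_n(\lambda;\bar P)}\,\mu_{n'}(d\lambda';\bar P')\,d^2P' .
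\ee

Appendix \ref{app:B} proves that
\be\label{kummer}
w(\lambda)\,|T(\lambda,\lambda',\bar k)|^2=w(\lambda')\,|T(\lambda',\lambda,-\bar k)|^2,\qquad
w(\lambda)=\e^{-2\theta\lambda}\big|\Gamma(\tfrac12+\delta+\ii\lambda)\big|^2,
\ee
where $\theta=\frac\pi2-\arctan(2F\ell^2)$. Define
\be\label{Pi}
\Pi(dX)=w(\lambda)\,J_n(\lambda;\bar P)\,\mu_n(d\lambda;\bar P)\,d^2P .
\ee
Then $\Pi(dX)q(X,dX')$ is symmetric in $X$ and $X'$, which is detailed balance.

The measure $\Pi$ is finite. Indeed, $J_n$ is uniformly bounded. By Stirling's formula and $0<2\theta<\pi$, the weight $w$ decays exponentially in both directions. Equation \eqref{H} gives $\int\mu_n(d\lambda)(\lambda-\omega_n)^2\le\mathcal K_n(0)$, and this bound survives the limit $D\to\infty$. By Chebyshev's inequality, the region $\lambda<\omega_n/2$ has weight $O(|\bar P|^{-4})$. Hence $\int w\,d\mu_n$ is integrable over $\bar P$.

The chain is also ergodic. The amplitude $T$ is real analytic in $\lambda'$ and not identically zero, so the density of \eqref{q} is positive almost everywhere when $|n-n'|=1$. A bounded invariant function $f$ satisfies $\int\Pi(dX)q(X,dX')|f(X)-f(X')|^2=0$, and so it is constant. After one step, the law of our chain is absolutely continuous with respect to $\Pi$. Birkhoff's theorem now gives the following result.

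\medskip
\noindent\emph{Under \eqref{B}, the recoiling object satisfies detailed balance to all orders in the coupling. Whatever its initial level, the empirical distribution of its successive states converges almost surely to \eqref{Pi}, normalized to one.}
\medskip

The distribution \eqref{Pi} counts states per emitted quantum. It is the product of the dressed density of states $\mu_n$, the width $J_n$, and a weight $w$ that does not depend on the coupling. As $\delta,\ell\to0$, we have $w\to2\pi/(1+\e^{2\pi\lambda})$. With $\nu=\lambda-\lambda'$, the ratio of the squared amplitudes becomes
\be\label{ratio}
\frac{P_{abs}}{P_{emi}}=\frac{w(\lambda)}{w(\lambda')}\ \longrightarrow\
\e^{-2\pi\nu}\,\frac{1+\e^{-2\pi\lambda'}}{1+\e^{-2\pi\lambda}} .
\ee
On the mass shell and at zero transverse momentum, $2\pi\nu=\pi(M_n^2-M_{n-1}^2)/F$. The temperature is then $F/[\pi(M_n+M_{n-1})]$, and it rises as the object becomes lighter. The first factor in \eqref{ratio} is the first-order ratio found in \cite{GSMP}. The second differs from one by terms of order $\e^{-\pi M^2/F}$. This is the size of the Schwinger process that we omitted, so we do not regard it as a physical departure from thermality.

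\subsection{Non-thermal Radiance}\label{sec:33}

We have described the gas by its final momenta. Reference \cite{Rosabal} also uses a flux through a screen at $x^1=R$, for an object on the hyperbola $\rho=\rho_1$. We now evaluate that flux, which explains why we have not relied on it.

Write $k_0=\kappa\cosh z$, $k_1=\kappa\sinh z$ and $\phi(\tau)=\kappa\rho\sinh(\tau+z)-\nu\tau$. Up to factors independent of $R$, the amplitudes (3.20), (3.24) and (3.25) of \cite{Rosabal} are
\be
W[S]=\rho\Big(\mathrm K_{\ii\nu}(\kappa\rho)\,\partial_\rho-\partial_\rho\mathrm K_{\ii\nu}(\kappa\rho)\Big)\int_Sd\tau\,\e^{\ii\phi(\tau)}\Big|_{\rho=\rho_1}.
\ee
For $R<\rho_1$, the set $S$ is the real line. For $R>\rho_1$, the two faces of the screen have $S=\{|\tau|>\tau_R\}$ and $S=\{|\tau|<\tau_R\}$, where $\cosh\tau_R=R/\rho_1$.

The integral over the real line converges as an improper integral. Shifting the contour by $\ii\pi/2$ gives
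\be\label{zero}
\int_{-\infty}^\infty d\tau\,\e^{\ii\phi}=2\,\e^{\ii\nu z+\pi\nu/2}\,\mathrm K_{\ii\nu}(\kappa\rho),
\qquad\text{and hence}\qquad W[\mathbb R]=0 .
\ee
The nonzero value in \cite{Rosabal} comes from continuing this integral to $\mathrm H^{(2)}_{\ii\nu}(+\ii\kappa\rho)$. The domain of convergence of the representation used there selects the other root, $\mathrm H^{(2)}_{\ii\nu}(-\ii\kappa\rho)$, which is proportional to $\mathrm K_{\ii\nu}(\kappa\rho)$.

For the tail $\tau>\tau_R$, put $x=\kappa\rho$, $u=\sinh(\tau+z)$ and $f(u)=\e^{-\ii\nu\tau}/\sqrt{1+u^2}$. Two integrations by parts give
\[
\int_{u_R}^\infty du\,\e^{\ii xu}f=\e^{\ii xu_R}\Big[\frac{\ii f(u_R)}{x}-\frac{f'(u_R)}{x^2}\Big]-\frac1{x^2}\int_{u_R}^\infty du\,\e^{\ii xu}f'' .
\]
Since $f^{(j)}=O(u^{-1-j})$, the tail is $O(1/R)$, and we may differentiate under the last integral. The operator $x\partial_x$ then yields $-\e^{\ii\phi(\tau_R)}+O(1/R)$. The other tail yields $-\e^{\ii\phi(-\tau_R)}+O(1/R)$ in the same way. With \eqref{zero} and $Y=\sqrt{R^2-\rho_1^2}$, we find at fixed $k$ and $\nu$
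\be\label{edge}
W[|\tau|<\tau_R]=-W[|\tau|>\tau_R]
=2\,\mathrm K_{\ii\nu}(\kappa\rho_1)\,\e^{\ii k_1R}\cos(k_0Y-\nu\tau_R)+O(1/R).
\ee
The absorption wave function of \cite{Rosabal} has $\nu\to-\nu$ and an extra factor $\e^{-2\pi\nu}$. Provided that $\mathrm K_{\ii\nu}(\kappa\rho_1)\ne0$, and away from the zeros of the denominator,
\be
\frac{P_{abs}}{P_{emi}}=\e^{-4\pi\nu}\,\frac{\cos^2(k_0Y+\nu\tau_R)}{\cos^2(k_0Y-\nu\tau_R)}+O(1/R).
\ee

\emph{At large $R$, the non-thermal signal is the interference of the two events at which the trajectory crosses the screen. It keeps oscillating as $R\to\infty$, and it vanishes when there is no crossing.} Thus neither $R<\rho_1$ nor $R\to\infty$ gives a thermal screen amplitude. The Bogoliubov amplitudes (3.1) and (3.2) of \cite{Rosabal} are unaffected, and their ratio agrees with \eqref{ratio} for a heavy object.

\section{Conclusions}

We have solved a model of Rindler observer sublimation in which the object recoils and loses mass. Without absorption, sublimation is complete at any coupling, and the final gas has the amplitude \eqref{A}. With absorption, the object approaches the equilibrium \eqref{Pi}. Both results rest on the clock \eqref{clock}, which makes the problem stationary without fixing a trajectory.

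The results have definite limits. The constituents are neutral and distinguishable, and they leave in a fixed order. The vertex has a form factor, and we have not constructed the renormalized dynamics at $\delta=\ell=0$. The equilibrium result needs the non-crossing rule and the bound \eqref{B}, whereas complete sublimation needs neither. We have not modeled a material screen at a finite distance.

The clock \eqref{clock} also exists for identical constituents that leave in any order, but the nested structure is then lost. Whether sublimation remains complete at every coupling in that case is open.

\appendix

\section{The Outgoing State}\label{app:A}

Suppose that $G_n$ has no real pole. Take an initial state $\Psi=(c_0,\varphi_0)$ in which $\varphi_0$ has compact support in $s$. By \eqref{hyp}, the function $b(\eta)=\langle u_n,\e^{-\ii L\eta}\varphi_0\rangle$ is $O(\e^{-\alpha\eta/2})$. The solution of \eqref{volt} is $c=c_0a_n-\ii\,a_n*b$, which decays exponentially by \eqref{decay}. The bracket in \eqref{phi} therefore has a limit $\Omega_n\Psi$.

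Such states are dense, and the evolution is unitary. Hence $\Omega_n$ extends to an isometry, and for every $\Psi\in\hat{\mathcal H}_n$,
\be\label{omega}
\big\|\e^{-\ii H_n\eta}\Psi-(0,\e^{-\ii L\eta}\Omega_n\Psi)\big\|\to0,\qquad
\Omega_n\e^{-\ii H_n\eta}=\e^{-\ii L\eta}\Omega_n,\qquad
\Omega_ne_n=G_n(L)u_n .
\ee
For generic $M_1$, this holds for every inner cluster at almost every transverse momentum, which is all that we use.

Starting from $\mathcal O_0=\mathcal R_0=1$ and $E_0(\eta)=\e^{-\ii\omega_0\eta}$, define
\begin{align*}
(\mathcal O_n\Psi)(s,\bar k)&=\mathcal O_{n-1}\big[(\Omega_n\Psi)(s,\bar k)\big],\\
(\mathcal R_n(c,\varphi))(y,\bar k)&=\e^{-\ii\beta y}\,\mathcal R_{n-1}(y-1)^{-\ii H_{n-1}}\varphi(\ln y,\bar k),\\
(E_n(\eta)f)(y,\bar k)&=\e^{-\ii\beta y}\,E_{n-1}(\ln(y-1))\,f(\ln y-\eta,\bar k).
\end{align*}
The map $\mathcal O_n$ is an isometry into $L^2(\prod_jds_jd^2k_j)$, and the other two maps have norm at most one. By construction, $\mathcal R_NI_N$ extracts the component $\psi_0$, in which the object is empty. We claim that
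\be\label{claim}
\big\|\mathcal R_n\e^{-\ii H_n\eta}\Psi-E_n(\eta)\mathcal O_n\Psi\big\|\to0\qquad\text{as }\eta\to\infty .
\ee
For $n=0$ the difference is zero. For $n\ge1$, by \eqref{omega}, its squared norm is up to $o(1)$
\[
\int_{s>-\eta}ds\,d^2k\,\Big\|\big[\mathcal R_{n-1}\e^{-\ii H_{n-1}\sigma}-E_{n-1}(\sigma)\mathcal O_{n-1}\big](\Omega_n\Psi)(s,\bar k)\Big\|^2,
\qquad\sigma=\ln(\e^{s+\eta}-1).
\]
At fixed $s$ we have $\sigma\to\infty$, so the integrand tends to zero by the induction hypothesis. It is bounded by $4\|(\Omega_n\Psi)(s,\bar k)\|^2$. Dominated convergence proves \eqref{claim}.

Unwinding the definition of $E_N$, and using $y_{j+1}-1=P_j^+/k_{j+1}^+$, gives
\be\label{E}
E_N(\eta)f=\e^{-\ii\sum_j\beta_jy_j}\,(y_1-1)^{-\ii\lambda_0}\,f(s_N,\bar k_N,\dots,s_1,\bar k_1),\qquad
s_j=\ln\frac{k_{j+1}^+}{k_j^+}.
\ee
This function is defined on the region $\sum_jk_j^+<P_{in}^+\e^\eta$, which grows to contain all momenta. Hence $\|\psi_0\|\to\|\mathcal O_N\Psi\|=1$, and $|\psi_0|^2\to|\mathcal O_N\Psi|^2$ in $L^1$. Wave packets in $(P_{in}^+,\bar P)$ follow by dominated convergence.

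Finally, \eqref{omega} shows that $\mathcal O_{n-1}$ turns $H_{n-1}$ into $-\ii\partial_{s_{n-1}}$. The Fourier transform of $\mathcal O_ne_n$ is therefore $G_n(\lambda_n)T_n(\lambda_n,\lambda_{n-1},\bar k_n)$ times that of $\mathcal O_{n-1}e_{n-1}$. This proves \eqref{A}.

\section{Integral Representation of the Recoil Amplitude}\label{app:B}

We use the following properties of Tricomi's function \cite[\S\S13.2, 13.4]{DLMF}. It is entire in $a$ and $b$, it is analytic on the logarithmic cover of $\xi\neq0$, and $\mathrm U(0,b,\xi)=1$. Moreover,
\begin{align}
\Gamma(a)\,\mathrm U(a,b,\xi)&=\int_0^\infty dx\,\e^{-\xi x}x^{a-1}(1+x)^{b-a-1},\qquad \mathrm{Re}\,a>0,\ \mathrm{Re}\,\xi>0,\label{Uint}\\
\mathrm U(a,b,\xi)&=\xi^{1-b}\,\mathrm U(a-b+1,2-b,\xi).\label{Ukum}
\end{align}
For the vertices \eqref{family}, the substitution $y=1+x$ in \eqref{T} gives
\be\label{Tclosed}
T(\lambda,\lambda',\bar k)=\frac{g}{2F}\,\e^{-\xi}\,\Gamma(\tfrac12+\delta+\ii\lambda')\,
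\mathrm U(\tfrac12+\delta+\ii\lambda',1-\ii\nu,\xi),\qquad
\xi=\kappa^2\Big(\ell^2-\frac{\ii}{2F}\Big),
\ee
with $\nu=\lambda-\lambda'$. At $\delta=\ell=0$, this contains the same Whittaker function as the first-order amplitude of \cite{GSMP}.

By \eqref{Ukum}, the function $\mathrm U$ in \eqref{Tclosed} equals $\xi^{\ii\nu}$ times the same function with $\lambda$ and $\lambda'$ exchanged. Since $\arg\xi=-\theta$ for every $\bar k$, we have $|\xi^{\ii\nu}|^2=\e^{2\theta\nu}$. This proves \eqref{kummer}.

Next, fix $\lambda$, $\bar P$ and a level $n$, and put $\lambda'=\omega_n(\bar P-\bar k)$. Take $\bar k\perp\bar P$ and write $u=|\bar k|^2/2F$. Then $\lambda'=\omega_n(\bar P)+u$ and $\kappa^2=m^2+2Fu$. The function $\mathrm U$ in \eqref{Tclosed} continues analytically to the $u$ plane cut along $u\le-m^2/2F$. At $u=-\omega_n(\bar P)+\ii(\frac12+\delta)$ its first argument vanishes, so it equals one. It therefore cannot vanish for all $u>0$. The other factors in \eqref{Tclosed} have no zeros, and $T$ is continuous in $\bar k$. Hence
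\[
\int d^2k\,\big|T(\lambda,\omega_n(\bar P-\bar k),\bar k)\big|^2>0,
\]
which proves that $J_1>0$ and $\Gamma_j>0$.

We end with a formal check that is not used above. Take $\delta=\ell=0$, and let $M,F\to\infty$ at fixed $\nu$ and $\rho_1=M/F$. Set $y=(\lambda'/\beta)^{1/2}\e^\tau$. The phase in \eqref{T} becomes $\kappa\rho_1\sinh\tau-\nu\tau$, up to a constant. By \eqref{zero}, $T$ is then proportional to $\e^{\pi\nu/2}\mathrm K_{\ii\nu}(\kappa\rho_1)$, the usual amplitude on a prescribed hyperbola.

\end{document}
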